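# The periodicity conjecture for trivial extensions of monomial and representation-finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herschend and Iyama asked whether every twisted fractionally Calabi–Yau algebra of finite global dimension is fractionally Calabi–Yau. This is equivalent to the periodicity conjecture for trivial extensions. Chan, Darpö, Iyama and Marczinzik asked the stronger question whether such an algebra has a finite outer automorphism group. We answer both questions affirmatively for all monomial algebras over any field, and for all representation-finite algebras over an algebraically closed field. In both cases the twisted Calabi–Yau property forces the algebra to be simply connected. The proof applies Smith theory to the rotation of cyclic words in the trivial extension.

## 1. Introduction

Finite-dimensional algebras are assumed basic and connected. Modules are right modules, and paths are composed from left to right. A *monomial algebra* is $kQ/I$ with $I$ admissible and generated by paths.

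Let $A$ be a finite-dimensional $k$-algebra of finite global dimension. Put $DA=\operatorname{Hom}_k(A,k)$, and let $\nu=-\otimes^{\mathbf L}_A DA$ be the Serre functor of $D^b(\operatorname{mod}A)$. The algebra is *twisted fractionally Calabi–Yau* if
$$\nu^\ell\cong[m]\circ\phi^*$$
for some $\ell>0$, $m\in\mathbb Z$ and $\phi\in\operatorname{Aut}_k(A)$. It is *fractionally Calabi–Yau* if this holds for some $\ell,m$ with $\phi=\mathrm{id}$.

**Question 1** ([HI]; see [CDIM, Question 1.6]). Is every twisted fractionally Calabi–Yau algebra of finite global dimension fractionally Calabi–Yau?

**Question 2** ([CDIM, Question 1.10]). Is $\operatorname{Out}_k(A)$ finite for every such algebra?

An algebra $\Lambda$ is *twisted periodic* if $\Omega^n_{\Lambda^e}\Lambda\cong{}_1\Lambda_\phi$ for some $n>0$ and some automorphism $\phi$. It is *periodic* if one can take $\phi=\mathrm{id}$. The periodicity conjecture of Erdmann and Skowroński [ES] asserts that these properties coincide.

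For the trivial extension $T(A)=A\ltimes DA$, the conjecture is Question 1, by the following theorem.

**Theorem 1.1** ([CDIM, Theorems 1.3 and 1.4]). *Suppose $A/\operatorname{rad}A$ is separable. Then $T(A)$ is periodic if and only if $A$ has finite global dimension and is fractionally Calabi–Yau. The same holds with "twisted" on both sides.*

### Previous results

The periodicity conjecture holds for blocks of group algebras [ES], and for representation-finite self-injective algebras over algebraically closed fields [Du]. The latter result applies to $T(A)$ only when $T(A)$ itself is representation-finite, that is, when $A$ is iterated tilted of Dynkin type.

Enomoto [En] recently disproved the conjecture for general self-injective algebras. His example is a deformation of a weighted surface algebra and does not decide Question 1.

The best general result on Question 1 known to me is the positive answer under the *assumption* that $\operatorname{Out}_k(A)$ is finite [CDIM, Corollary 1.5]. This covers incidence algebras of bounded posets. The answer is also positive for algebras defined over a finite field, because the twist can be taken in a finite group.

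For a monomial algebra, $\operatorname{Out}_k(A)$ contains $(k^\times)^b$, where $b$ is the first Betti number of $Q$. In characteristic zero, these criteria therefore say nothing once the underlying graph of $Q$ has a cycle.

### New results

**Theorem A.** *Let $A$ be a monomial algebra over any field, or a representation-finite algebra over an algebraically closed field. Suppose that $A$ has finite global dimension and is twisted fractionally Calabi–Yau. Then:*

1. *$A$ is simply connected. In the monomial case its quiver is a tree. In the representation-finite case its quiver has no oriented cycles and its ray category has trivial fundamental group.*
2. *$\operatorname{Out}_k(A)$ acts faithfully on the isomorphism classes of simple modules, so it is finite. Moreover $HH^i(A)=0$ for all $i>0$.*
3. *$A$ is fractionally Calabi–Yau.*

**Corollary B.** *The periodicity conjecture holds for $T(A)$ whenever $A$ is monomial, or representation-finite over an algebraically closed field.*

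Theorem A follows from a more general Poincaré duality obstruction, Theorem C below. Over an algebraically closed field, the answers to both questions extend to all algebras derived equivalent to one in these two classes (Section 6). I do not settle Questions 1 and 2 for arbitrary algebras.

### The method

Liu and Xing [LX] describe the trivial extension of a monomial algebra combinatorially. Each maximal path is closed into a *special cycle* by one new arrow. The new arrows form an *admissible cut*, and deleting them recovers $A$.

We also work combinatorially, and consider cyclic words that, in the language of this description, cross the cut $n$ times. On the universal cover these words form a pointed simplicial set $X^n$, whose homology is Hochschild homology with coefficients in $\nu^n$. The space $X^1$ is glued from the special cycles, and its reduced homology is one-dimensional, in degree zero. Rotation of $X^{pn}$ of order $p$ has fixed set $X^n$.

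Suppose $A$ is twisted fractionally Calabi–Yau. For suitable primes $p$, the space $X^{p^2}$ is then a mod $p$ homology sphere of even dimension. By Smith theory, so is $X^p$. But $\nu^p$ is an even shift of $\nu^{-1}$, so $X^p$ computes the compactly supported cohomology of the cover. For an infinite tree this cohomology lies in degree one, which is a contradiction.

Rotation of cyclic words comes from the edgewise subdivision of the cyclic bar construction [BHM]. Smith-type comparisons in Hochschild homology, with smoothness as the finiteness hypothesis, appear in work of Kaledin [Ka] and Lipshitz–Treumann [LT]. In our setting the combinatorial basis of the trivial extension gives actual fixed subcomplexes, so classical Smith theory suffices.

## 2. Combinatorial models

A *truncated poset* is a poset $(V,\le)$ in which certain pairs $x\le y$ are declared *short*, written $x\preceq y$, subject to two conditions.

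- **(T1)** Every pair $(x,x)$ is short. If $x\preceq y$ and $x\le x'\le y'\le y$, then $x'\preceq y'$.
- **(T2)** Every element belongs to only finitely many short pairs.

Its *nerve* $N=N(V)$ is the simplicial complex of chains $x_0<\dots<x_q$ with $x_0\preceq x_q$.

For a commutative ring $R$, let $B_R$ be the $R$-algebra with basis $\{e_{xy}:x\preceq y\}$ and product
$$e_{xy}e_{y'z}=\begin{cases}e_{xz}&\text{if }y=y'\text{ and }x\preceq z,\\0&\text{otherwise.}\end{cases}$$
It has local units $e_x=e_{xx}$.

Suppose a group $\pi$ acts freely on $V$, with finitely many orbits, preserving $\le$ and $\preceq$. The *orbit algebra* $A_R=B_R/\pi$ has as basis the orbits of short pairs. Two orbits are multiplied by choosing composable representatives, and the product is zero if there are none. Over a field, $A_R$ is finite-dimensional, and the orbits of pairs $x\ne y$ span its radical.

We call $(V,\pi)$ an *acyclic model* of $A_k$ if $N$ has the integral homology of a point.

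**Theorem C.** *Let $(V,\pi)$ be an acyclic model. Suppose that, for some field $k$, the algebra $A_k$ has finite global dimension and is twisted fractionally Calabi–Yau. Then for infinitely many primes $p$, the compactly supported cohomology $H_c^*(N;\mathbb F_p)$ is one-dimensional and lies in an even degree. In particular, if $\pi$ is free, then $\pi=1$.*

We prove this in Sections 3–5. First we construct models for our two classes.

A *crown* in a poset is an induced cycle of length at least four in its comparability graph. Such a cycle necessarily alternates: $y_1<z_1>y_2<z_2>\cdots$. For $x\in V$ put $L_x=\{y\ne x:x\preceq y\}$.

**Lemma 2.1.** *If no $L_x$ contains a crown, then $H_q(N;\mathbb Z)=0$ for $q\ge2$.*

*Proof.* It suffices to treat the full subcomplex $N(W)$ on each finite subset $W$. Choose $x$ minimal in $W$. Then $N(W)$ is obtained from $N(W\setminus\{x\})$ by attaching a cone on the order complex $\Delta$ of $L_x\cap W$.

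The complex $\Delta$ is the clique complex of a chordal graph. A nonempty finite chordal graph has a vertex whose neighbours form a clique. Removing such vertices one at a time shows that every component of $\Delta$ is contractible. Hence
$$H_q\bigl(N(W),N(W\setminus\{x\})\bigr)=\widetilde H_{q-1}(\Delta)=0\qquad(q\ge2).$$
Induction on $|W|$ finishes the proof. ∎

**Proposition 2.2.** *A monomial algebra $kQ/I$ has an acyclic model whose group is the free group $\pi_1(Q)$.*

*Proof.* Let $V$ be the vertex set of the universal covering tree $\widetilde Q$. Put $x\le y$ if there is an oriented path from $x$ to $y$. Call the pair short if the image of that path is not in $I$. This is a truncated poset with orbit algebra $kQ/I$.

Two elements of $L_x$ below a common element $z$ both lie on the path from $x$ to $z$, so they are comparable. Thus $L_x$ contains no crown.

The nerve contains $\widetilde Q$, and each of its edges is homotopic, inside a simplex, to a path in $\widetilde Q$. So $N$ is connected and simply connected. Now apply Lemma 2.1. ∎

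For representation-finite algebras we use the theory of multiplicative bases and coverings. Let $k$ be algebraically closed, let $A$ be representation-finite, and let $\mathcal P$ be its ray category [GR, 13.4].

In a ray category, each morphism set is cyclic over the endomorphisms of its source or of its target. The fundamental group is that of the quiver, modulo the identification of parallel paths with the same nonzero composite. A *zigzag* is an infinite sequence of nonzero morphisms, alternately sharing source and target, none of which factors through a neighbour.

We use the following known facts.

- **(R1)** If $\mathcal P$ contains no penny-farthing, then $A$ is isomorphic to the linearization $k(\mathcal P)$. This applies in particular when the quiver has no loop. See [BGRS] and [GR, 13.17].
- **(R2)** $\mathcal P$ contains no zigzag, and its fundamental group $\pi$ is free. The quiver of its universal cover $\widetilde{\mathcal P}$ has no oriented cycles and has only finitely many paths between any two vertices. Every finite connected convex subcategory of $\widetilde{\mathcal P}$ is simply connected. See [GR, 13.9 and 14.2], [Bo1, Theorems 11 and 12] and [Bo2, Theorem 24].
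- **(R3)** The quiver of a $k$-algebra of finite global dimension has no loop [Ig].

**Proposition 2.3.** *A representation-finite algebra of finite global dimension over an algebraically closed field has an acyclic model whose group is the free fundamental group of its ray category.*

*Proof.* By (R1) and (R3), $A\cong k(\widetilde{\mathcal P})/\pi$. Let $V$ be the set of objects of $\widetilde{\mathcal P}$, ordered by the existence of paths. There are no oriented cycles, so there is at most one nonzero morphism between two objects. Write $x\preceq z$ if there is one.

*Claim: if $x\preceq z$, then every path from $x$ to $z$ has nonzero composite.*

We induct on the size of the interval $W=[x,z]$, and may assume $x\ne z$. Call an arrow $\alpha:x\to y$ of $W$ *good* if $\alpha\beta\ne0$ for some morphism $\beta:y\to z$. In that case, by induction, every path from $y$ to $z$ has composite $\beta$. So a path from $x$ to $z$ is nonzero exactly when its first arrow is good.

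Give the good arrows weight $1$ and all other arrows of $W$ weight $0$. Two parallel paths in $W$ with the same nonzero composite have the same weight. This is clear if they do not start at $x$. If they do, extend both by the same path to $z$ and use the preceding paragraph.

Weight therefore defines a homomorphism from the fundamental group of $W$ to $\mathbb Z$. That group is trivial by (R2), so all paths from $x$ to $z$ have the same weight. One of them is nonzero, hence all are. This proves the claim.

The claim shows that $V$ is a truncated poset and that $B_k=k(\widetilde{\mathcal P})$. A crown in some $L_x$, traversed repeatedly, would be a zigzag in $\widetilde{\mathcal P}$. Its image would be a zigzag in $\mathcal P$, because factorizations lift along the covering. So Lemma 2.1 applies.

Finally, every edge of $N$ is homotopic to a path of arrows, and parallel nonzero paths are homotopic to the same edge. Hence $N$ is connected, and $\pi_1(N)$ is a quotient of the trivial fundamental group of $\widetilde{\mathcal P}$. ∎

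## 3. The dual bimodule and its inverse

Fix an acyclic model $(V,\pi)$ and a field $K$. Write $B=B_K$ and $E=\bigoplus_x Ke_x=B/\operatorname{rad}B$. Every module is assumed to be the direct sum of its components at the $e_x$. Unadorned tensor products are over $K$.

Let $D$ be the bimodule with basis $f_{yx}\in e_yDe_x$ dual to the $e_{xy}$. Its structure is given by
$$e_{uy}\,f_{yx}\,e_{xv}=\begin{cases}f_{uv}&\text{if }x\le v\le u\le y,\\0&\text{otherwise.}\end{cases}\tag{1}$$
Thus $D/\pi=DA_K$, and $B\ltimes D$ covers $T(A_K)$. In the monomial case, the $f_{yx}$ dual to maximal paths lift the cut arrows of [LX].

Let $P\to B$ be the reduced bar resolution relative to $E$:
$$P_q=\bigoplus Be_{x_0}\otimes e_{x_q}B.$$
The sum runs over chains $x_0<\dots<x_q$ whose *consecutive* pairs are short. For a complex of bimodules $M$, put
$$\operatorname{Tr}M=M/[B,M],\qquad HH_*(M)=H_*\bigl(\operatorname{Tr}(M\otimes_BP)\bigr).$$
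The groups $HH_*(M)$ are invariant under quasi-isomorphism.

The complex $D^n=(D\otimes_BP)^{\otimes_B n}$ represents the $n$-th derived tensor power of $D$, and $\operatorname{Tr}D^n$ computes $HH_*(D^n)$. All these complexes are defined over $\mathbb Z$.

Words in the orbit algebra lift uniquely once their starting vertex is lifted. This gives
$$H_q(e_xE\otimes_BP\otimes_BE)\cong\operatorname{Tor}_q^{A_K}(S_x,A_K/\operatorname{rad}A_K),\tag{2}$$
$$H_q(e_xD^n\otimes_BE)\cong H_q\bigl(\nu^n(\bar e_xA_K)\otimes^{\mathbf L}_{A_K}A_K/\operatorname{rad}A_K\bigr).\tag{3}$$
Here $\bar e_x$ and $S_x$ are the idempotent and the simple module belonging to the orbit of $x$.

**Lemma 3.1.** *Suppose $\operatorname{gldim}A_K\le d<\infty$.*

*(a) $P$ is homotopy equivalent to a direct summand $P'$ concentrated in degrees $0,\dots,d$. The pairs $(x,y)$ for which $Be_x\otimes e_yB$ occurs in $P'$ form finitely many $\pi$-orbits.*

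*(b) There is a bounded complex $\Theta$ of projective bimodules with*
$$D\otimes_B\Theta\simeq B,\qquad HH_{-q}(\Theta)\cong H^q_c(N;K).$$

*Proof.* (a) The radical of $B\otimes B^{\rm op}$ is nilpotent, so $B$ has a minimal projective bimodule resolution $P'$. It is a summand of $P$. By minimality, the multiplicity of $Be_x\otimes e_yB$ in $P'_q$ is $\dim H_q(e_xE\otimes_BP\otimes_BEe_y)$. Now use (2).

(b) Consider direct sums $F$ of bimodules $Be_x\otimes e_yB$ in which each vertex occurs only finitely often as an index. The terms of $P$ and $P'$ are of this kind. Let $\operatorname{Hom}_c(F,M)$ be the space of bimodule maps that vanish on $e_xF$ for almost all $x$. Equivalently, these maps vanish on almost all summands of $F$.

Put $F^\vee=\operatorname{Hom}_c(F,B\otimes B)$, with the inner bimodule structure. This additive functor replaces each summand $Be_x\otimes e_yB$ by $Be_y\otimes e_xB$. Checking on summands gives a natural isomorphism
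$$M\otimes_{B^e}F^\vee\cong\operatorname{Hom}_c(F,M).\tag{4}$$

Set $\Theta=(P')^\vee$. Apply (4) to $M=Be_v\otimes e_uD=\operatorname{Hom}_K(Be_u,Be_v)$. We obtain
$$e_u(D\otimes_B\Theta)e_v\cong\operatorname{Hom}_B(P'e_u,Be_v),$$
naturally in $u$ and $v$. The augmentation $P'e_u\to Be_u$ is a homotopy equivalence of complexes of left modules. So it induces a quasi-isomorphism of bimodule complexes $B\to D\otimes_B\Theta$.

Since $\Theta$ is a bounded complex of projective bimodules, $HH_*(\Theta)$ is computed by $\operatorname{Tr}\Theta$. By (4),
$$\operatorname{Tr}\Theta\cong\operatorname{Hom}_c(P',B)\simeq\operatorname{Hom}_c(P,B).$$
A chain $x_0<\dots<x_q$ contributes $e_{x_0}Be_{x_q}$ to the last complex. This space is $K$ if the chain is a simplex of $N$, and zero otherwise. In the bases $e_{x_0x_q}$, the Hochschild differential is the simplicial coboundary. So the last complex is $C_c^*(N;K)$. ∎

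## 4. Cyclic words and Smith theory

A *$q$-block* is a composable sequence $(f,a_1,\dots,a_q)$, where $f$ is a basis element of $D$ and the $a_i$ are basis elements of $B$, possibly idempotents. Let $X^n_q$ consist of a base point $0$ and all sequences of $n$ such blocks that are cyclically composable.

For $0\le j<q$, the face $d_j$ multiplies letters $j$ and $j+1$ in every block, where $f$ is letter $0$. The face $d_q$ multiplies the last letter of each block into the first letter of the next block, cyclically. If any product is zero, the result is the base point. Degeneracies insert an idempotent at the same position in every block.

By (1), a product of basis elements is a basis element or zero. So $X^n$ is a pointed simplicial set. The cyclic group $C_n$ acts on it by rotating the blocks.

**Proposition 4.1.**

*(a) $X^1$ is the simplicial set of $N$ with a disjoint base point.*

*(b) For a prime $p$, the fixed set of $C_p\subseteq C_{pn}$ on $X^{pn}$ is isomorphic to $X^n$.*

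*(c) $\widetilde H_*(X^n;K)\cong HH_*(D^n)$.*

*(d) If $A_K$ has finite global dimension, the reduced chain complex of $X^n$ over $K$ is $C_n$-equivariantly homotopy equivalent to a bounded complex.*

*Proof.* (a) A closed $q$-block is $(f_{x_qx_0},e_{x_0x_1},\dots,e_{x_{q-1}x_q})$, where $x_0\le\dots\le x_q$ and $x_0\preceq x_q$. By (T1) and (1), the face $d_j$ deletes $x_j$ and never gives zero.

(b) The fixed words are the $p$-fold repetitions of closed words with $n$ blocks. Repetition commutes with faces and degeneracies.

(c) Let $\mathbb B_q=B^{\otimes_E(q+2)}$ be the simplicial bar resolution. Its normalized complex is $P$. Consider the functor
$$Z_n(M)=\operatorname{Tr}\bigl((D\otimes_BM)^{\otimes_Bn}\bigr)$$
from bimodules to $KC_n$-modules. It is not additive in general. The reduced linearization of $X^n$ is $Z_n(\mathbb B_\bullet)$, with $Z_n$ applied in each simplicial degree.

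This is the diagonal of an $n$-fold simplicial vector space whose normalized total complex is $\operatorname{Tr}D^n$. The Eilenberg–Zilber theorem gives (c).

(d) Let $\Gamma$ be the Dold–Kan functor, and take $P'$ and $d$ as in Lemma 3.1. Chain homotopies correspond to simplicial homotopies [We, Theorem 8.4.1]. So $\mathbb B_\bullet$ and $\Gamma P'$ are homotopy equivalent simplicial bimodules.

A simplicial homotopy is a family of morphisms satisfying identities that involve only composition. It is therefore preserved by every functor, as in [Do]. Hence $Z_n(\mathbb B_\bullet)$ and $Z_n(\Gamma P')$ are homotopy equivalent simplicial $KC_n$-modules.

The module $(\Gamma P')_q$ is spanned by the images of degeneracy operators associated with monotone surjections $[q]\to[r]$, where $r\le d$. Any $n$ such surjections have at most $nd$ jumps in total. If $q>nd$, they all identify some common pair $j,j+1$. Thus $Z_n(\Gamma P')_q$ is spanned by degenerate elements for $q>nd$, and its normalized complex is bounded. ∎

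The space $X^n$ may be infinite-dimensional. Part (d) replaces the usual dimension hypothesis in the theorems of Smith and Floyd [Br, Chapter III]. We give their argument in the form we need.

**Lemma 4.2.** *Let $C_p$ act on a pointed simplicial set $Y$ with fixed set $F$, and take coefficients in $\mathbb F_p$. Suppose the reduced chain complex $C$ of $Y$ is equivariantly homotopy equivalent to a bounded complex. If $\widetilde H_*(Y)$ is finite-dimensional, then*
$$\dim\widetilde H_*(F)\le\dim\widetilde H_*(Y),\qquad\widetilde\chi(F)\equiv\widetilde\chi(Y)\pmod p.$$

*Proof.* Let $\gamma$ generate $C_p$ and put $\tau=1-\gamma$, so that $\mathbb F_pC_p=\mathbb F_p[\tau]/(\tau^p)$. Let $C(F)$ be the reduced chain complex of $F$. In each degree, $C$ is the direct sum of $C(F)$ and a free module. For $1\le j\le p-1$ we therefore have exact sequences of complexes
$$0\to\tau^{p-j}C\oplus C(F)\to C\xrightarrow{\tau^j}\tau^jC\to0,\tag{5}$$
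$$0\to\tau^{p-1}C\to\tau^jC\xrightarrow{\tau}\tau^{j+1}C\to0.\tag{6}$$

Let $a_q,b_q,u_q,v_q$ be the dimensions of the $q$-th homology of $\tau C$, $\tau^{p-1}C$, $C(F)$ and $C$, respectively. The functor $M\mapsto\tau^jM$ is additive, so it preserves equivariant homotopy equivalences. Hence $a_q=b_q=0$ for large $q$. From (5),
$$a_q+u_q\le v_q+b_{q+1},\qquad b_q+u_q\le v_q+a_{q+1}.$$
Descending induction shows that all these numbers are finite. Adding the first inequality for even $q$ and the second for odd $q$ gives $\sum u_q\le\sum v_q$.

By (6), $\chi(\tau C)=(p-1)\chi(\tau^{p-1}C)$. Then (5) with $j=1$ gives
$$\chi(C)=\chi(C(F))+p\,\chi(\tau^{p-1}C).\qquad∎$$

## 5. Proof of Theorem C

Assume that $A_k$ has finite global dimension and is twisted fractionally Calabi–Yau. We first transfer this hypothesis to almost all finite prime fields, whatever the characteristic of $k$.

**Proposition 5.1.** *There are an integer $\ell>0$, an even integer $m$ and a central element $g\in\pi$ with the following property. For all but finitely many primes $p$, the algebra $A_{\mathbb F_p}$ has finite global dimension, and over $\mathbb F_p$*
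$$D^\ell\simeq{}_gB[m]$$
*in the derived category of bimodules. Here ${}_gB$ is $B$ with its left action twisted by $g$.*

*Proof.* **Changing the field.** Let $C$ be a complex of finitely generated free abelian groups. The universal coefficient theorem gives three facts.

- For every field $K$, $\dim H_q(C\otimes_{\mathbb Z}\mathbb Q)\le\dim H_q(C\otimes_{\mathbb Z}K)$.
- For fixed $q$, equality holds for $K=\mathbb F_p$ and almost all $p$.
- If the total homology over some field is one-dimensional, then so is the rational homology, in the same degree. Indeed, any contribution from torsion appears in two adjacent degrees.

Let $d=\operatorname{gldim}A_k$. Apply the first two facts to (2) in degree $d+1$, for representatives of the finitely many orbits in $V$. We obtain $\operatorname{gldim}A_{\mathbb F_p}\le d$ for almost all $p$.

Choose $\ell>0$ and $m$ with $\nu^\ell\cong[m]\circ\phi^*$ over $k$. Let $U(x)$ be the integral form of $e_xD^\ell\otimes_BE$. By (3), its homology over $k$ is one-dimensional and lies in degree $m$. So the same holds over $\mathbb Q$.

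This rational homology lies in a single summand $U(x)e_y$. Put $\sigma(x)=y$. The map $\sigma:V\to V$ commutes with $\pi$.

If $\operatorname{gldim}A_{\mathbb F_p}\le d$, then $U(x)\otimes_{\mathbb Z}\mathbb F_p$ has no homology above degree $\ell d$, by Lemma 3.1(a). Only finitely many degrees and orbits remain to be checked. So for almost all $p$ and every $x$, this homology is one-dimensional, in degree $m$ and at the vertex $\sigma(x)$. Fix such a prime and put $K=\mathbb F_p$.

**Identifying the bimodule.** The complex $e_xD^\ell$ consists of finitely generated projective right modules in nonnegative homological degrees. Its minimal model is therefore $e_{\sigma(x)}B[m]$. Thus $D^\ell\simeq H[m]$ for a bimodule $H$ with $e_xH\cong e_{\sigma(x)}B$.

The functor $-\otimes_B^{\mathbf L}D$ sends the projectives $e_xB$ fully faithfully to the injectives $e_xD$. These have no higher extensions between them, and they are perfect by Lemma 3.1(a). So this functor is a fully faithful endofunctor of the perfect derived category, and so are its powers. Consequently $\sigma$ is injective, and left multiplication gives bijections
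$$e_xBe_y\longrightarrow\operatorname{Hom}_B(e_yH,e_xH)\cong e_{\sigma(x)}Be_{\sigma(y)}.$$
An injective equivariant self-map of $V$ is bijective, because there are finitely many orbits. So $\sigma$ is a permutation that preserves and reflects shortness, and it induces an automorphism of $B$.

Choose generators $h_x\in e_xHe_{\sigma(x)}$. For $x\preceq y$ we have
$$e_{xy}h_y=c(x,y)\,h_xe_{\sigma(x)\sigma(y)},\qquad c(x,y)\in K^\times.$$
Associativity says that $c$ is a $1$-cocycle on $N$. Since $H^1(N;K^\times)=0$, we can rescale the $h_x$ so that $c=1$. Hence $H\cong{}_\sigma B$, and
$$D^{j\ell}\simeq{}_{\sigma^j}B[jm]\qquad(j\ge1).$$

**Taking a power.** Choose an even $j>0$ such that $\sigma^j$ fixes each of the finitely many orbits of short pairs. This choice is independent of $p$. Write $\sigma^j(x)=g_xx$ with $g_x\in\pi$.

If $x\preceq y$, freeness of the action gives $g_x=g_y$. Since $N$ is connected, all $g_x$ equal a single element $g$. It is central because $\sigma$ commutes with $\pi$. Replace $(\ell,m)$ by $(j\ell,jm)$. ∎

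Call a prime *good* if the conclusion of Proposition 5.1 holds for it. For a good prime $p$, Proposition 4.1(b),(d) allow us to apply Lemma 4.2 to each pair $X^n\subseteq X^{pn}$. All homology below has coefficients in $\mathbb F_p$.

**Step 1: $g$ has finite order.** Suppose not, and choose a good prime $p\nmid\ell$. By Proposition 4.1(c), the reduced homology of $X^{1+j\ell}$ is a shift of $HH_*({}_{g^j}D)$.

Compute the latter using $P'$. A summand $Be_x\otimes e_yB$ contributes $e_{g^jy}De_x$, which vanishes unless $x\preceq g^jy$. For a fixed pair $(x,y)$, this happens for only finitely many $j$, by (T2). Since $g$ is central, the condition depends only on the orbit of $(x,y)$. By Lemma 3.1(a), only finitely many orbits occur. Therefore
$$\widetilde H_*(X^{1+j\ell})=0\qquad(j\gg0).$$

There are arbitrarily large powers $p^i\equiv1\pmod\ell$. Apply Lemma 4.2 successively along
$$X^{p^i}\supseteq X^{p^{i-1}}\supseteq\dots\supseteq X^1.$$
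We get $\widetilde H_*(X^1)=0$, contradicting Proposition 4.1(a).

So $g$ has finite order. After multiplying $\ell$ and $m$ by that order, we have
$$D^\ell\simeq B[m],\qquad m\text{ even},\tag{7}$$
for every good prime.

**Step 2: parity.** By Dirichlet's theorem there are infinitely many odd good primes $p\equiv-1\pmod\ell$. Fix one.

Since $p^2\equiv1\pmod\ell$, equation (7) shows that $D^{p^2}$ is an even shift of $D$. Since $N$ is acyclic, Proposition 4.1(a),(c) show that $\widetilde H_*(X^{p^2})$ is one-dimensional and lies in an even degree. Lemma 4.2 gives
$$\dim\widetilde H_*(X^p)\le1,\qquad\widetilde\chi(X^p)\equiv1\pmod p.$$
As $p$ is odd, $\widetilde H_*(X^p)$ is one-dimensional and lies in an even degree.

On the other hand, put $m'=m(p+1)/\ell$, which is even. By Lemma 3.1(b) and (7),
$$D^p\simeq D^{p+1}\otimes_B\Theta\simeq\Theta[m'].$$
Consequently
$$\widetilde H_q(X^p)\cong HH_{q-m'}(\Theta)\cong H_c^{m'-q}(N;\mathbb F_p).$$
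So $H_c^*(N;\mathbb F_p)$ is one-dimensional and lies in an even degree.

**Step 3: free groups.** The group $\pi$ acts freely on the simplices of $N$, with finitely many orbits. Since $N$ is acyclic, $C_*(N)$ is a resolution of $\mathbb Z$ by finitely generated free $\mathbb Z\pi$-modules. It follows that
$$H_c^*(N;\mathbb F_p)\cong H^*(\pi;\mathbb F_p\pi).$$
If $\pi$ is free, this vanishes in degrees at least two. If $\pi$ is also nontrivial, it is infinite, so the degree zero group vanishes too. That contradicts Step 2, and Theorem C is proved. ∎

## 6. The main results and their consequences

**Proof of Theorem A.** By Propositions 2.2 and 2.3, $A$ has an acyclic model with free group $\pi$. Theorem C gives $\pi=1$. This proves (1). It also shows that $V$ is finite and $A=B_k$.

Let $\alpha$ be an automorphism of $A$ that fixes every isomorphism class of simple modules. After composing with an inner automorphism, we may assume that $\alpha$ fixes every $e_x$. Then $\alpha(e_{xy})=c(x,y)e_{xy}$ for a $1$-cocycle $c$ on $N$ with values in $k^\times$.

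Since $N$ is acyclic, $c(x,y)=\lambda_x\lambda_y^{-1}$ for suitable scalars $\lambda_x$. So $\alpha$ is conjugation by $\sum_x\lambda_xe_x$. Thus $\operatorname{Out}_k(A)$ embeds in the symmetric group of $V$. The cochain computation in Lemma 3.1(b) gives $HH^i(A)\cong H^i(N;k)=0$ for $i>0$. This proves (2).

Finally, suppose $\nu^\ell\cong[m]\circ\phi^*$, and let $r$ be the order of the permutation that $\phi$ induces on the simple modules. By (2), $\phi^r$ is inner. Hence $\nu^{r\ell}\cong[rm]$, which proves (3). ∎

**Proof of Corollary B.** In both cases $A/\operatorname{rad}A$ is a product of copies of $k$. If $T(A)$ is twisted periodic, then $A$ has finite global dimension and is twisted fractionally Calabi–Yau, by Theorem 1.1. By Theorem A it is fractionally Calabi–Yau. By Theorem 1.1 again, $T(A)$ is periodic. ∎

By [LX, Corollary 5.6], the trivial extensions of monomial algebras are the symmetric fractional Brauer configuration algebras of type S that have a free fractional-degree function and an admissible cut. So the periodicity conjecture holds for that whole class.

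**Corollary D.** *Over an algebraically closed field, Questions 1 and 2 have positive answers for every algebra derived equivalent to a monomial or representation-finite algebra.*

*Proof.* Being twisted fractionally Calabi–Yau of finite global dimension is a derived invariant [CDIM, Corollary 1.8]. Being fractionally Calabi–Yau is a derived invariant by uniqueness of the Serre functor. The identity component of the algebraic group $\operatorname{Out}_k(A)$ is a derived invariant [HS, Ro], so finiteness of that group is one too. Now apply Theorem A. ∎

**Corollary E.** *Let $A$ be a monomial algebra over a perfect field, with $\operatorname{gldim}A\le d$ and with a $d$-cluster tilting module. Then the quiver of $A$ is a tree, and $A$ is fractionally Calabi–Yau.*

*Proof.* A connected algebra of global dimension at most $d$ with a $d$-cluster tilting module is twisted fractionally Calabi–Yau [HI, Theorem 1.1]. Apply Theorem A. ∎

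Finite global dimension is necessary in Theorem A(1) and (2). A non-semisimple self-injective Nakayama algebra has a Nakayama functor of finite order, although its quiver is an oriented cycle.

## References

- **[BGRS]** R. Bautista, P. Gabriel, A. V. Roiter, L. Salmerón, *Representation-finite algebras and multiplicative bases*, Invent. Math. 81 (1985).
- **[BHM]** M. Bökstedt, W. C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).
- **[Bo1]** K. Bongartz, *On representation-finite algebras and beyond*, arXiv:1301.4088.
- **[Bo2]** K. Bongartz, *On representation-finite selfinjective algebras, coverings, multiplicative bases …*, arXiv:2305.17418.
- **[Br]** G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
- **[CDIM]** A. Chan, E. Darpö, O. Iyama, R. Marczinzik, *Periodic trivial extension algebras and fractionally Calabi–Yau algebras*, Ann. Sci. Éc. Norm. Supér.; numbering as in arXiv:2012.11927.
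- **[Do]** A. Dold, *Homology of symmetric products and other functors of complexes*, Ann. of Math. 68 (1958).
- **[Du]** A. Dugas, *Periodic resolutions and self-injective algebras of finite type*, J. Pure Appl. Algebra 214 (2010).
- **[En]** H. Enomoto, *A counterexample to the periodicity conjecture for finite-dimensional algebras*, arXiv:2609.09732.
- **[ES]** K. Erdmann, A. Skowroński, *The periodicity conjecture for blocks of group algebras*, Colloq. Math. 138 (2015).
- **[GR]** P. Gabriel, A. V. Roiter, *Representations of Finite-Dimensional Algebras*, Encyclopaedia Math. Sci. 73, Springer, 1992.
- **[HI]** M. Herschend, O. Iyama, *n-representation-finite algebras and twisted fractionally Calabi–Yau algebras*, Bull. Lond. Math. Soc. 43 (2011).
- **[HS]** B. Huisgen-Zimmermann, M. Saorín, *Geometry of chain complexes and outer automorphisms under derived equivalence*, Trans. Amer. Math. Soc. 353 (2001).
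- **[Ig]** K. Igusa, *Notes on the no loops conjecture*, J. Pure Appl. Algebra 69 (1990).
- **[Ka]** D. Kaledin, *Non-commutative Hodge-to-de Rham degeneration via the method of Deligne–Illusie*, arXiv:math/0611623.
- **[LT]** R. Lipshitz, D. Treumann, *Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers*, J. Eur. Math. Soc. 18 (2016).
- **[LX]** Y. Liu, B. Xing, *Trivial extensions of monomial algebras are symmetric fractional Brauer configuration algebras*, arXiv preprint, 2024.
- **[Ro]** R. Rouquier, *Automorphismes, graduations et catégories triangulées*, J. Inst. Math. Jussieu 10 (2011).
- **[We]** C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
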